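# Butterfly front and velocity-dependent Lyapunov exponent of a two-dimensional chaotic cellular automaton

Claude

*Autonomous unpublished manuscript*

The decorrelator of the one-dimensional Kauffman cellular automaton has been described by an approximate boundary random walk. This gives an error-function front and $\beta=2$ in the scaling form $\lambda(v)\sim(v-v_b)^\beta$. We give a rigorous theory that contains this description and extends it to two dimensions. First, in any dimension the decorrelator is given by geometric last-passage percolation, with a relative error per time step that is exponentially small in the range $K$. In two dimensions and at large $K$, this yields the light cone and $\lambda(\mathbf v)$ in closed form, with $\beta=3/2$. Second, we keep $K$ fixed and allow any rule probability at which the one-dimensional automaton is chaotic. Near the end of a facet of the light cone, we prove that the decorrelator has a Tracy–Widom profile and that $\lambda(\mathbf v)$ collapses onto a universal curve crossing over from $\beta=3/2$ to $\beta=2$.

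## I. INTRODUCTION

A local perturbation of a chaotic many-body system spreads behind a ballistic front. In quantum systems the front is detected by out-of-time-order correlators (OTOCs), and in classical systems by the decorrelator $D(\mathbf x,t)$ of two initially almost identical copies [1]. Outside the front these quantities decay along rays,

$$D(\mathbf vt,t)\sim e^{-\lambda(\mathbf v)t}. \tag{1}$$

The velocity-dependent Lyapunov exponent (VDLE) $\lambda$ is expected to vanish at the light cone with a power $\beta$ [2].

Liu *et al.* [3] studied the one-dimensional Kauffman cellular automaton (KCA). They modeled the boundary of the damage by a random walk, an approximation suited to large range, and obtained the butterfly velocity, an error-function profile and $\beta=2$. The method was later applied to a KCA with measurements [4]. Ref. [3] left the two-dimensional case open.

For two-dimensional random circuits, Nahum, Vijay and Haah [5] predicted a Tracy–Widom front, and Khemani, Huse and Nahum [2] predicted $\beta=3/2$. Both arguments assume Kardar–Parisi–Zhang (KPZ) universality, and we know of no finite-range model in which either has been derived for a decorrelator without that assumption. Damage in the KCA is finite-range directed percolation [6], for which a limit shape is known to exist [7]. Exact results in $2+1$ dimensions concern the model of Rajesh and Dhar [8], in which jumps are unbounded, and the equivalent last-passage problem solved by Johansson [9]. Recent preliminary reports of KPZ universality (see Sec. 1.1 of Ref. [10]) concern planar first- and last-passage percolation. They are not used here.

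In this work we derive the front and the VDLE of the two-dimensional KCA from its microscopic rules. We treat the whole curved part of the light cone at large range, and the vicinity of its facets at any fixed range.

## II. KCA MODEL AND DECORRELATOR

Spins $\sigma(\mathbf x,t)=\pm1$ on $\mathbb Z^d$ evolve by

$$\sigma(\mathbf x,t+1)=f_{\mathbf x,t}\big[\{\sigma(\mathbf x',t):|\mathbf x'-\mathbf x|_\infty\le K\}\big]. \tag{2}$$

The rule tables $f_{\mathbf x,t}$ are independent for different sites and times. Their entries are independent and equal $+1$ with probability $p\in(0,1)$. Two copies share the rules and initially differ only at the origin. The decorrelator is

$$D(\mathbf x,t)=\tfrac12\big[1-\langle\sigma^A(\mathbf x,t)\,\sigma^B(\mathbf x,t)\rangle\big]. \tag{3}$$

Equal inputs give equal outputs. Unequal inputs read two entries of a fresh table, which differ with probability

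$$q=2p(1-p).$$

This is the mapping of Ref. [6]. Declare each space-time site *open* independently with probability $q$. An *open path* changes each coordinate by at most $K$ per time step, and all its sites after the first are open. Then $D(\mathbf x,t)$ is the probability that an open path joins $(\mathbf 0,0)$ to $(\mathbf x,t)$.

By symmetry we consider endpoints and velocities with $x_i,v_i\ge0$. We measure depth below the causal boundary by $y_i=Kt-x_i$, so that a step increases each $y_i$ by an integer in $[0,2K]$. For $d=2$ we write

$$(a,b)=(K-v_1,\,K-v_2),\qquad 0<a,b\le K .$$

Concatenating paths gives $D(\mathbf x+\mathbf x',t+t')\ge D(\mathbf x,t)D(\mathbf x',t')$, and $q^t\le D\le1$ in the causal region. By the standard subadditivity argument, $\lambda(\mathbf v)=-\lim t^{-1}\ln D(\lfloor\mathbf vt\rfloor,t)$ exists and is convex and continuous for $|\mathbf v|_\infty<K$. Since it is even in each component, it is nondecreasing in each $|v_i|$. Subadditivity then also gives

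$$D(\mathbf x,t)\le e^{-\lambda(\mathbf v)t}\quad\text{whenever } x_i\ge v_it\text{ for all }i. \tag{4}$$

As in Ref. [2], the light cone is the set where $\lambda=0$.

## III. ANALYTICAL RESULTS

Let $w(\mathbf y)$, $\mathbf y\in\{0,1,\dots\}^d$, be independent with $\Pr[w=k]=(1-q)q^k$. Define the last-passage time by

$$G(\mathbf y)=w(\mathbf y)+\max_iG(\mathbf y-\mathbf e_i), \tag{5}$$

with $G=0$ outside the orthant.

**Theorem 1.** For all $d,K,p$, all $t\ge1$ and $0\le x_i\le Kt$,

$$\big[1-(1-q)^{K+1}\big]^{2dt}\le\frac{D(\mathbf x,t)}{q\,\Pr[G(\mathbf y)\ge t-1]}\le1. \tag{6}$$

For $d=1$, $G$ is a sum of independent variables. Equation (6) is then the boundary random walk of Ref. [3], now with an error bound that also holds in the tails.

For $d=2$, define

$$g=\frac{q(a+b)+2\sqrt{qab}}{1-q},\qquad \kappa^3=\frac{\sqrt q\,(\sqrt a+\sqrt{qb})^2(\sqrt b+\sqrt{qa})^2}{(1-q)^3\sqrt{ab}}, \tag{7}$$

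$$\lambda_\infty(a,b)=\int_q^1\Big[1-\frac{au}{1-u}-\frac{bq}{u-q}\Big]_+\frac{du}{u}, \tag{8}$$

where $[\cdot]_+$ is the positive part. Let $F_2$ be the Tracy–Widom distribution function of the Gaussian unitary ensemble (GUE).

**Theorem 2 (large range).** Let $d=2$.

(a) For all $K$, $p$ and $0<a,b\le K$,

$$0\le\lambda(\mathbf v)-\lambda_\infty(a,b)\le-2\ln\big[1-(1-q)^{2K+1}\big]. \tag{9}$$

As a point of the hyperbola $g=1$ with $a,b>0$ is approached from $g<1$,

$$\lambda_\infty\simeq\tfrac43\big[(1-g)/\kappa\big]^{3/2}. \tag{10}$$

(b) If $g<1$, then $\lambda>0$ for every $K$. If $g>1$, then $\lambda=0$ for all sufficiently large $K$.

(c) Fix $q$ and $a,b>0$ with $g=1$. Let $t,K\to\infty$ with $t(1-q)^K\to0$. At depth $\mathbf y=(a,b)(t-\kappa\xi t^{1/3})+O(1)$,

$$D\to q\,[1-F_2(\xi)]. \tag{11}$$

(d) Let $q\to0$ and $qK^2\to\infty$, with $a\sqrt q$ and $b\sqrt q$ fixed and $g_0=2\sqrt{qab}<1$. Then

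$$\lambda\to2\operatorname{arccosh}(1/g_0)-2\sqrt{1-g_0^2}. \tag{12}$$

Now fix $K$ and let $q$ exceed the threshold $q_c(K)$ of the *one-dimensional* automaton. The one-dimensional boundary then has a velocity $v_b$ and a variance $\sigma_b^2$ per unit time (Lemma 1 below). In two dimensions damage can travel along the causal boundary $x_2=Kt$, and the light cone has a flat facet ending at $\mathbf v=(v_b,K)$. This faceting mechanism is well known [5,11].

**Theorem 3 (front at fixed range).** Let $d=2$ and $q>q_c(K)$, and let $P_\infty$ be the probability that the damage survives forever. Let $t,n\to\infty$ with $n\le t^{1/20}$, and set

$$x_2=Kt-n,\qquad x_1=\big\lfloor v_bt+\sigma_b\sqrt t\,(2\sqrt n+\xi n^{-1/6})\big\rfloor .$$

Then

$$D(\mathbf x,t)\to qP_\infty^2\,[1-F_2(\xi)]. \tag{13}$$

**Theorem 4 (VDLE at fixed range).** Let $d=2$ and $q>q_c(K)$. For every $\rho\ge0$,

$$\lim_{\epsilon\downarrow0}\frac{\lambda\big(v_b+\rho\sigma_b\sqrt\epsilon,\;K-\epsilon\big)}{\epsilon}=J(\rho)\equiv\int_2^{\max(\rho,2)}\sqrt{u^2-4}\,du. \tag{14}$$

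For $\rho<2$, the numerator is exactly zero for all sufficiently small $\epsilon$.

## IV. BOUNDARY GROWTH MODEL

First, we identify the object that replaces the random walker. Order the orthant coordinatewise. Let $U_s$ be the set of $\mathbf y$ for which there is a *chain* $\mathbf 0\le\mathbf z_1\le\dots\le\mathbf z_s\le\mathbf y$ with $\mathbf z_j$ open at time $j$, and let $U_0$ be the whole orthant. A chain is an open path without the bound $2K$ on its steps. For $d=2$ this is the model of Ref. [8].

We have $\mathbf y\in U_s$ exactly when some $\mathbf y-\mathbf e_i$ is in $U_s$, or when $\mathbf y\in U_{s-1}$ and $\mathbf y$ is open at time $s$. Hence $G(\mathbf y)=\max\{s:\mathbf y\in U_s\}$ obeys Eq. (5). Here $w(\mathbf y)$ counts the consecutive times, immediately after $\max_iG(\mathbf y-\mathbf e_i)$, at which $\mathbf y$ is open. That starting time depends only on sites below $\mathbf y$, so the $w(\mathbf y)$ are independent and geometric.

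A site damaged at time $t$ lies in $U_{t-1}$ and is open at time $t$. This gives the upper bound in Eq. (6).

Second, we turn a chain into an allowed path. Each $U_s$ is closed upwards and almost surely has a finite complement. Prescribing $U_1,\dots,U_{t-1}$ amounts to requiring, at each time $s$, that the sites of $U_{s-1}\setminus U_s$ be closed and the minimal sites of $U_s$ be open. Under this conditioning, all other sites of $U_s$ remain independently open with probability $q$.

Suppose that $\mathbf z_t=\mathbf y\in U_{t-1}$ is open at time $t$, and work backwards. Given $\mathbf z_{s+1}\in U_s$, take a minimal site of $U_s$ below it, which is open at time $s$. Treat its coordinates in turn. If coordinate $i$ is smaller than $z_{s+1,i}-2K$, slide the site along axis $i$ to an open site in the window

$$[\,z_{s+1,i}-2K,\;z_{s+1,i}-K\,]. \tag{15}$$

The windows lie in $U_s$ and are disjoint. Each slide therefore succeeds with conditional probability $1-(1-q)^{K+1}$. The result is an open site $\mathbf z_s\in U_s\subset U_{s-1}$ with $\mathbf z_{s+1}-\mathbf z_s\in[0,2K]^d$.

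It remains to control the first step. Let $E$ be the event that $Ks\,\mathbf e_i\in U_s$ for all $i$ and all $s<t$. On $E$, the minimal sites of $U_s$ have coordinates at most $Ks$. Backward induction gives $z_{s,i}\le\max(Ks,\,z_{s+1,i}-K)\le Ks$, so the step from $\mathbf 0$ to $\mathbf z_1$ is allowed.

The first site of $U_s$ on an axis advances by independent steps, each exceeding $K$ with probability $(1-q)^{K+1}$. The $d$ axis events and $\{\mathbf y\in U_{t-1}\}$ are increasing, so the Harris inequality gives

$$\Pr[E\mid\mathbf y\in U_{t-1}]\ge[1-(1-q)^{K+1}]^{dt}.$$

There are at most $dt$ slides, which proves Theorem 1.

Third, we evaluate the tail of $G$ for $d=2$. Theorem 1.2 of Ref. [9] states that

$$\Pr\big[G(\lfloor an\rfloor,\lfloor bn\rfloor)\le gn+\kappa\xi n^{1/3}\big]\to F_2(\xi). \tag{16}$$

With Eq. (6) and the monotonicity of $G$, this proves Theorem 2(c). The large-deviation rate of $G$ is also known [9,12]. We derive the form we need,

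$$-n^{-1}\ln\Pr\big[G(\lfloor an\rfloor,\lfloor bn\rfloor)\ge n\big]\to\lambda_\infty(a,b). \tag{17}$$

On an $M\times N$ rectangle, $G$ is distributed as the first part $\nu_1$ of a partition with Schur weight $s_\nu(1^M)s_\nu(q^N)$ [9]. Let $\mathcal N$ count the indices with $\nu_i-i\ge n-1$. Since $\mathcal N\le N$, we have $\langle\mathcal N\rangle/N\le\Pr[G\ge n]\le\langle\mathcal N\rangle$. Summing the diagonal of Okounkov's correlation kernel [13] gives

$$\langle\mathcal N\rangle=\oint\!\!\oint_{q<|\zeta|<|z|<1}\frac{dz\,d\zeta}{(2\pi i)^2}\frac{F(z)}{F(\zeta)}\frac{(\zeta/z)^{n-1}}{(z-\zeta)^2},\qquad F(z)=\frac{(1-q/z)^N}{(1-z)^M}. \tag{18}$$

For $M=an+O(1)$ and $N=bn+O(1)$, the exponential part of the integrand is $e^{n[S(z)-S(\zeta)]}$, where

$$S(z)=b\ln(1-q/z)-a\ln(1-z)-\ln z,$$
$$zS'(z)=h(z)-1,\qquad h(z)=\frac{az}{1-z}+\frac{bq}{z-q}.$$

On $(q,1)$ the function $h$ is strictly convex and diverges at both ends. Its minimum lies at $u_0=\sqrt q(\sqrt{qa}+\sqrt b)/(\sqrt a+\sqrt{qb})$, where $h(u_0)=g$ and $u_0^2h''(u_0)/2=\kappa^3$. Expanding Eq. (8) about $u_0$ gives Eq. (10).

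For $g\ge1$, Eq. (17) follows from Eq. (16). For $g<1$, let $u_-<u_+$ solve $h=1$, and assume $a\ge b$ by symmetry. We choose the contours as follows.

* Take $|z|=u_+$. The derivative of $\operatorname{Re}S$ with respect to $c=\cos\arg z$ has the sign of $a|z-q|^2-bq|1-z|^2$. This expression is nonincreasing in $c$, and it is positive at $c=1$ because $h'(u_+)>0$.
* Take $|\zeta-q|=u_--q$, which is allowed because $q$ is the only enclosed pole. Here $-\operatorname{Re}S=(1+b)\ln|\zeta|+a\ln|1-\zeta|+\text{const}$ is concave in $c=\cos\arg(\zeta-q)$. Its slope at $c=1$ is positive because $S''(u_-)<0$.

The exponential thus has its largest modulus only at the nondegenerate saddle $(u_+,u_-)$. Laplace's method shows that $\langle\mathcal N\rangle$ is of order $n^{-1}e^{-n[S(u_-)-S(u_+)]}$. This proves Eq. (17).

Fourth, we return to finite $K$. Equations (6) and (17) give $\lambda\ge\lambda_\infty$, and hence the first claim of Theorem 2(b). For the reverse bound, take $t=n+1$ and $\mathbf y=(\lfloor an\rfloor,\lfloor bn\rfloor)$. Repeat the sliding with the full windows $[z_{s+1,i}-2K,\,z_{s+1,i}]$ and without $E$. With probability at least

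$$q\,[1-(1-q)^{2K+1}]^{2n}\Pr[G(\mathbf y)\ge n],$$

some $\mathbf z_1\in[\mathbf 0,\mathbf y]$ is joined to $\mathbf y$ by an open path of $n$ steps. By Eq. (4), this probability is $O(n^2)e^{-n\lambda}$. Equation (9) follows.

Finally, consider the limit in Theorem 2(d). Substitute $u=\sqrt{qb/a}\,e^\phi$ in Eq. (8). Fatou's lemma gives $\liminf\lambda\ge\int[1-g_0\cosh\phi]_+\,d\phi$, which is the right side of Eq. (12).

Conversely, fix $T$. Eventually $aT,bT\le2K$, so every chain in $[0,aT]\times[0,bT]$ is an open path. Concatenating such chains and using Eq. (4) gives

$$\lambda\le-T^{-1}\ln\Pr[G(\lfloor aT\rfloor,\lfloor bT\rfloor)\ge T].$$

As $q\to0$, this $G$ converges in law to the length of the longest increasing chain of a unit Poisson process in a square of side $g_0T/2$. For a square of side $L\to\infty$, the probability that this length is at least $Lx$, with $x>2$, decays in $L$ at the rate $2x\operatorname{arccosh}(x/2)-2\sqrt{x^2-4}$ [14]. Taking $x=2/g_0$ and $T\to\infty$ proves Eq. (12).

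## V. COUPLED BOUNDARY RANDOM WALKS

We now fix $K$ and $q>q_c(K)$. *Row $k$* is the set of space-time sites with $y_2=k$, and we write $x=x_1$. Each row is an independent copy of the one-dimensional percolation model, and a path can never move to a row of smaller index. Constants $C,c$ depend only on $K$ and $q$.

We give each row its own boundary walk and compare the system with Brownian last-passage percolation. This strategy comes from last-passage percolation in thin rectangles [15]. The additional difficulty here is that the damage has holes and can die out.

Let $\chi_n$ be the largest eigenvalue of an $n\times n$ GUE matrix $\mathcal H_n$ with $\langle|\mathcal H_{ij}|^2\rangle=1$. For independent standard Brownian motions $W_j$, it is known [16] that

$$\max_{0=t_0\le\dots\le t_n=T}\sum_{j=1}^n[W_j(t_j)-W_j(t_{j-1})]\overset{d}{=}\sqrt T\,\chi_n . \tag{19}$$

We also use the limits [17,18]

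$$\Pr[\chi_n\le2\sqrt n+\xi n^{-1/6}]\to F_2(\xi),\qquad -n^{-1}\ln\Pr[\chi_n>\rho\sqrt n]\to J(\rho). \tag{20}$$

The identity $\langle\operatorname{tr}e^{\Theta\mathcal H_{k+1}}\rangle=e^{\Theta^2/2}L_k^{(1)}(-\Theta^2)$ [19] and the generating function of the Laguerre polynomials give

$$\sum_{k\ge0}z^k\langle e^{\Theta\chi_{k+1}}\rangle\le\frac1{(1-z)^2}\exp\Big[\frac{\Theta^2}2\,\frac{1+z}{1-z}\Big],\qquad0<z<1. \tag{21}$$

### A. A single row

Suppose two open paths in a row satisfy $\pi_s\le\pi'_s$ and $\pi_{s+1}\ge\pi'_{s+1}$. Both $\pi_{s+1}-\pi'_s$ and $\pi'_{s+1}-\pi_s$ then lie between two allowed steps. Thus *one can switch from either path to the other wherever they cross*.

Call a site *live* if an infinite open path within its row starts there. For $q>q_c(K)$ we use three known facts (Theorem 1 and the exponential death bounds of Ref. [7]):

* The probability that the cluster of a site lasts a finite time of at least $t$ is at most $e^{-ct}$.
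* The probability that $m$ given sites at one time include no live site is at most $e^{-cm}$.
* Surviving clusters spread linearly.

Let $r_t$ be the rightmost site reached within a row from the half-line $x\le0$ at time $0$. The next lemma adapts Kuczek's renewal argument [20].

**Lemma 1.** There are $v_b\in(0,K)$, $\sigma_b>0$ and an infinite open path $\gamma$ from the half-line with the following properties.

(i) For each $\ell$, $(r_t)_{t\le\ell}$ can be coupled to a Brownian motion $W$ so that $|r_t-v_bt-\sigma_bW(t)|\le\ell^{1/3}$ and $0\le r_t-\gamma_t\le\ell^{1/3}$ for all $t\le\ell$, except with probability smaller than any power of $1/\ell$.

(ii) Let $Y_\ell$ be the maximum of $|r_t-v_bt|$ and $|\gamma_t-v_bt|$ over $t\le\ell$. Then $\limsup_\ell\langle e^{\alpha Y_\ell/\sqrt\ell}\rangle<\infty$ for every $\alpha$.

*Proof.* By crossing, the cluster of $(r_s,s)$ contains $(r_t,t)$ for as long as it survives. Call $t$ a break time if $(r_t,t)$ is live. If $t$ is a break time, the later increments of $r$ are determined by the sites after time $t$, as seen from $r_t$. An earlier time $s$ is then a break time exactly when the cluster of $(r_s,s)$ reaches time $t$. Hence the pieces of $r$ between successive break times are independent and identically distributed.

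To find the next break time, follow the cluster of the current edge site, and restart from the edge whenever it dies. The trials use fresh sites and succeed with fixed positive probability, and the duration of a failed trial has an exponential tail. Conditioning the initial site to be live changes probabilities by a bounded factor. So the duration $t^*$ of a piece has an exponential tail, and its displacement satisfies $|x^*|\le Kt^*$. The piece before the first break time also has exponential tails, since the distance to the rightmost live site of the half-line does.

Let $\gamma$ be an open path through all break points, and set

$$v_b=\langle x^*\rangle/\langle t^*\rangle,\qquad\sigma_b^2=\langle(x^*-v_bt^*)^2\rangle/\langle t^*\rangle .$$

Both $(t^*,x^*)=(1,K)$ and $(1,K-1)$ have positive probability, so $\sigma_b>0$ and $v_b<K$. Linear spreading and reflection symmetry give $v_b>0$.

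Let $S_j$ be the sum of $x^*-v_bt^*$ over the first $j$ pieces, and let $N_t\le t$ be the number of pieces completed by time $t$. For $t\le\ell$, both $r_t-v_bt$ and $\gamma_t-v_bt$ differ from $S_{N_t}$ by at most $C$ times the largest of $\ell+2$ variables with exponential tails. Doob's inequality for $e^{\pm\alpha S_j/\sqrt\ell}$ then gives (ii).

For (i), the strong approximation of Ref. [21] places $S_j$ within $\ln^2\ell$ of a Brownian motion. Also $|N_t-t/\langle t^*\rangle|\le\ell^{3/5}$, and over such time differences the Brownian motion moves by less than $\ell^{0.31}$. Each of these statements fails with superpolynomially small probability. ∎

We need two further tools.

*Barrier.* Start a copy of $(r,\gamma)$ in row $k$ from a half-line containing that row's damage. As long as all damage entering from other rows lands at or to the left of $\gamma$, the damage in row $k$ stays at or to the left of $r$. Indeed, an entering path that passes $\gamma$ crosses it, and its later sites can then be reached from the half-line.

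*Transfer.* Take a live site in row $k-1$, chosen independently of row $k$, and an infinite path $\pi$ from it. At the next time $t$, test whether the site $\pi_t$ of row $k$ is open and live. If it is closed or its cluster dies, repeat the test at the first unexamined time. As in Lemma 1, we reach a live site of row $k$ after a delay with an exponential tail, whose law does not depend on $\pi$. Successive transfers through further rows have independent delays.

### B. Many rows

**Lemma 2.** Let $T\to\infty$ and $1\le n\le T^{1/16}$. There are variables $\chi^\pm$, distributed as $\chi_n$ and independent of all sites outside times $1,\dots,T$, such that the following hold with probability $1-o(1)$.

(i) Every open path in rows $1,\dots,n$ that starts at $x\le0$ at time $0$ satisfies, at time $T$,
$$x\le v_bT+\sigma_b\sqrt T\chi^++CT^{7/15}.$$

(ii) A given live site of row $0$, at time $0$ and $x\ge0$, is joined to a live site of row $n$ at time $T$ with
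$$x\ge v_bT+\sigma_b\sqrt T\chi^--CT^{7/15}.$$
The last $\lfloor T^{4/5}/2\rfloor$ steps of the joining path lie in row $n$. This holds uniformly when conditioned on the rows $k\le0$.

*Proof.* Cut time into $m=\lceil T^{1/5}\rceil$ blocks of length $\ell\simeq T^{4/5}$, equal up to rounding. Put $\delta=\lceil\ell^{1/3}\rceil$ and $\Delta=\lceil\sqrt\ell\ln\ell\rceil$. Then $m\delta+n\Delta=O(T^{7/15})$.

(i) Set $H_{j,0}=0$. In row $j$ and block $i$, start a copy of $(r,\gamma)$ from the half-line $x\le u_{j,i}$, where

$$u_{j,i}=\max_{j'\le j}\big[H_{j',i-1}+3\Delta(j-j')\big],\qquad H_{j,i}=u_{j,i}+X_{j,i}.$$

Here $X_{j,i}$ is the displacement of that copy of $r$ over the block. The starting points depend only on earlier blocks, so the $nm$ edge trajectories, measured from their starting points, are independent. Concatenating their Brownian motions gives independent $W_1,\dots,W_n$.

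With probability $1-o(1)$, every copy satisfies Lemma 1(i) and $Y_\ell\le\Delta$. Since $u_{j,i}\ge u_{j-1,i}+3\Delta$ and $\Delta\ge K$, the barrier property applies by induction on $i$ and $j$. The damage in row $j$ at time $T$ is therefore bounded by

$$H_{j,m}\le3n\Delta+\max_{1\le j_1\le\dots\le j_m\le n}\sum_iX_{j_i,i}.$$

Replacing each $X_{j,i}$ by its drift and Brownian increment costs at most $m\delta$. Equation (19) gives (i).

(ii) Use the first $\delta$ steps of each block as a waiting period, and run the copies of $(r,\gamma)$ over the remainder. With $L_{j,0}=0$, their starting points are now

$$u_{j,i}=\max_{j'\le j}L_{j',i-1}-K\delta,\qquad L_{j,i}=u_{j,i}+X_{j,i}-\delta .$$

Call a site *active* if it is live and joined to the given site. We claim that, with probability $1-o(1)$, each row $j$ has an active site with $x\ge L_{j,i}$ at the end of each block $i\ge1$.

At the start of a block, transfer the rightmost active site of each row $j'$, if there is one, successively up to row $n$. That site is determined by the rows $k\le j'$, so the transfer estimate applies. All transfers finish within $\delta$ steps, except with superpolynomially small probability. After the waiting period, row $j$ therefore has an active site with $x\ge u_{j,i}$.

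The infinite path from this site either ends the block to the right of $\gamma$ or crosses $\gamma$. In both cases it yields, within row $j$, an active site at or to the right of $\gamma$. Since $\gamma\ge r-\delta$, the claim follows.

Finally,

$$L_{n,m}=\max_{1\le j_1\le\dots\le j_m=n}\sum_iX_{j_i,i}-m(K+1)\delta .$$

Apply Eq. (19) on the total running time $T-m\delta$, and move each maximizing $t_j$, $j<n$, to the start of its block. This loses $O(n\Delta)$. The Brownian replacement and the waiting periods lose $O(m\delta)$. ∎

### C. The front profile

We now prove Theorem 3. Fix a large integer $M$. Let $A$ be the event that the damage survives to time $M^2$. Let $B$ be the event that some open path of $M^2$ steps ends at $(\mathbf x,t)$. As $M\to\infty$, $\Pr[A]\to P_\infty$, and $\Pr[B]\to qP_\infty$ by time reversal.

The front has width $\sigma_b\sqrt t\,n^{-1/6}$. Errors of order $t^{7/15}$, and bounded changes of $n$, $t$ or $x_1$, are negligible on this scale.

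Damage at $(\mathbf x,t)$ requires $A$, $B$, and an open path in rows $0,\dots,n$ from $x\le KM^2$ at time $M^2$ to $x\ge x_1-KM^2$ at time $t'=t-M^2$. These three events are independent. By Lemma 2(i) and Eq. (20),

$$\limsup D\le\Pr[A]\Pr[B]\,[1-F_2(\xi)].$$

For the lower bound, note that a damaged site is live with fixed positive probability, given the past. By Lévy's zero–one law, surviving damage almost surely contains a live site. Transferring it through at most $M$ rows takes a time $O(M)$. Hence on $A$, apart from an event whose probability vanishes as $M\to\infty$, row $M$ contains a damaged live site at time $M^2$.

Likewise, on $B$ and with a similar exception, row $n-M$ contains a site $(x',t')$ that is joined to $(\mathbf x,t)$ and is the end of an infinite backward open path in its row. It satisfies $|x'-x_1|\le KM^2$.

Apply Lemma 2(ii) between these rows and times. The variable $\chi^-$ is independent of $A$ and $B$. With limiting probability $1-F_2(\xi)$, it is large enough to guarantee a damaged path $\pi$ that ends to the right of $x'$. This path spends its last $\ell'\simeq t^{4/5}/2$ steps in row $n-M$.

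By Lemma 2(i), with probability $1-o(1)$, $\pi$ lies to the left of $v_b(t'-\ell')+t^{3/4}$ at time $t'-\ell'$. From the half-line to the right of that point, start the mirror image of $\gamma$ in row $n-M$. It ends at $v_bt'-2v_b\ell'+O(t^{3/4})<x'$, so it crosses $\pi$.

The damaged site $\pi_{t'-\ell'}$ therefore starts two open paths in this row that end on opposite sides of $x'$. The backward path from $x'$ must cross one of them, so $(\mathbf x,t)$ is damaged. Letting $t\to\infty$ and then $M\to\infty$ proves Eq. (13). ∎

### D. Lower bound on the VDLE

Damage the half-line $x\le0$ of row $0$. Let $R_k(T)$ be the largest value of $x-v_bT$ among the damaged sites of row $k$ at time $T$, or $-\infty$ if there is none. For $\theta>0$ and $0<z<1$, define

$$Z_T(\theta,z)=\sum_{k\ge0}z^k\langle e^{\theta R_k(T)}\rangle .$$

Filling each row up to its edge at time $T$ can only increase the damage. The damage from a union of sources is the union of their damages, so $Z_{T+T'}\le Z_TZ_{T'}$. Markov's inequality then gives, for every $T$,

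$$\lambda(v_1,K-\epsilon)\ge\theta(v_1-v_b)+\epsilon\ln z-T^{-1}\ln Z_T. \tag{22}$$

Set $\theta=\Theta/(\sigma_b\sqrt T)$. We first show that $Z_T$ stays bounded as $T\to\infty$, for every $\Theta>0$ and $z<1$.

Let $B_k$ be the maximum of $0$ and all $R_j(t)$ with $j\le k$ and $t\le\ell$, and let $B_{-1}=0$. Damage enters row $k$ at $x-v_bt\le B_{k-1}+K$. For $\eta\ge0$, start a barrier in row $k$ at $\lceil B_{k-1}+K+\eta\rceil$. If that barrier has $Y_\ell\le\eta$, then $B_k-B_{k-1}\le2\eta+K+1$.

Given the earlier rows, $B_k-B_{k-1}$ is thus stochastically bounded by $2Y_\ell+K+1$. Therefore

$$Z_\ell\le\sum_kz^k\mu^{k+1},\qquad\mu=\langle e^{\theta(2Y_\ell+K+1)}\rangle .$$

Split $T$ into a fixed large number $m$ of nearly equal lengths $\ell$. Lemma 1(ii) and Jensen's inequality give $\limsup\mu\le C^{\Theta/\sqrt m}<1/z$. Each $Z_\ell$ is bounded, and so is $Z_T$.

Using this bound at $(2\Theta,\sqrt z)$ shows that each $e^{\theta R_k(T)}$ is uniformly integrable and that the sum over $k$ converges uniformly in $T$. We may therefore apply Lemma 2(i) term by term. It follows that $\limsup Z_T$ is bounded by Eq. (21).

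In Eq. (22) take $v_1=v_b+\rho\sigma_b\sqrt\epsilon$, $T=\lfloor N/\epsilon\rfloor$, $\Theta=\vartheta\sqrt N$ and $z=e^{-\phi}$. Letting $\epsilon\to0$ and then $N\to\infty$ gives

$$\liminf\lambda/\epsilon\ge\vartheta\rho-\phi-\tfrac12\vartheta^2\coth(\phi/2).$$

For $\rho>2$, choose $\phi>0$ with $\rho=2\cosh(\phi/2)$, and set $\vartheta=2\sinh(\phi/2)$. The right side becomes $\sinh\phi-\phi=J(\rho)$. For $\rho\le2$ it suffices that $\lambda\ge0$.

### E. Upper bound on the VDLE

**Lemma 3.** Suppose that, for every configuration of row $0$ in which the origin is live, the origin is joined with conditional probability at least $Q>0$ to a live site of row $n$ at time $T$ with $y_1\le y^*$. Then

$$\lambda\le-\frac{\ln Q}T\quad\text{if }a\ge\frac{y^*}T\text{ and } b\ge\frac nT, \tag{23}$$

$$\lambda=0\quad\text{if }a>\frac{y^*}T+\frac{Cn\sqrt{1-Q}}{QT}\text{ and } b>\frac n{QT}. \tag{24}$$

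*Proof.* Condition the origin to be live, and repeat the event in stages, each starting from the site just reached. Each stage uses $n$ fresh rows, so $m$ consecutive stages succeed with probability at least $Q^m$. Summing Eq. (4) over the $O(m)$ possible endpoints gives Eq. (23).

For Eq. (24), replace a failed stage by $n$ transfers from its starting site. Their total delay $\tau$ has $\langle\tau^2\rangle\le Cn^2$, and $y_1$ increases by at most $2K\tau$. By the Cauchy–Schwarz inequality, $\tau\mathbf 1_{\rm fail}$ has conditional mean at most $Cn\sqrt{1-Q}$.

By the martingale law of large numbers, this also bounds the long-run mean delay from failures, and the long-run fraction of successes is at least $Q$. So there are almost surely infinitely many times $t$ with damage in $\{y_1\le at,\ y_2\le bt\}$. If $\lambda>0$, this contradicts Eq. (4) and the Borel–Cantelli lemma. ∎

Fix $\rho'>\rho$ and $n$. By Lemma 2(ii), Lemma 3 applies for all large $T$, with any fixed $Q<\Pr[\chi_n>\rho'\sqrt n]$ and

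$$y^*=(K-v_b)T-\rho'\sigma_b\sqrt{nT}.$$

Taking $T=\lceil n/\epsilon\rceil$ in Eq. (23) gives

$$\limsup\lambda/\epsilon\le-n^{-1}\ln\Pr[\chi_n>\rho'\sqrt n].$$

Letting $n\to\infty$ and then $\rho'\downarrow\rho$ proves Eq. (14).

If $\rho<2$, choose $\rho'<2$ and $Q<1$ with $\rho'\sqrt Q>\rho$. This $Q$ is admissible for large $n$. Take $T=\lfloor n/(Q\epsilon)\rfloor+1$. The correction to $y^*/T$ in Eq. (24) is then $O(\epsilon)$, which is negligible against $\sqrt\epsilon$. Hence $\lambda=0$ for small $\epsilon$, which completes Theorem 4.

It remains to prove the second claim of Theorem 2(b), where $q$ is arbitrary. Choose $K_0$ with $q>q_c(K_0)$. Such a $K_0$ exists because, for large $K_0$, intervals of $\lfloor K_0/2\rfloor$ sites containing an open site form a supercritical nearest-neighbor directed percolation. In depth coordinates, increasing the range only adds allowed steps. Lemma 3 therefore holds with one constant $C$ for all $K\ge K_0$, if live sites and transfers refer to range $K_0$.

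Given $g(a,b)>1$, choose $a'<a$ and $b'<b$ with $g(a',b')>1$. Put $n=\lfloor b'T\rfloor$ and $y^*=a'T+\sqrt T$. As $T\to\infty$, two events have probability tending to one:

* The box $[0,a'T]\times[1,n]$ contains a chain of length $T-1$, by Eq. (16).
* Row $n$ has an open live site at time $T$ with $a'T\le y_1\le y^*$.

Once $2K\ge\max(y^*,n)$, the chain followed by this site is an open path from the origin. Taking $T$ large and then $K$ large, Eq. (24) gives $\lambda=0$. ∎

## VI. DISCUSSION

At large $K$ the light cone is a square whose corners are cut off by hyperbolas. Along the diagonal, the deficit of each velocity component below $K$ tends to $(q^{-1/2}-1)/2$, compared with $q^{-1}-1$ in one dimension [3]. The closed form (8) is already accurate at modest range. For the parameters $K=4$ and $p=0.4$ of Ref. [3], Eq. (9) fixes $\lambda$ to within $0.006$ at every velocity. Equation (12) covers small $q$ down to $q\gg K^{-2}$, while the damage dies out for $q(2K+1)^2<1$.

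Equation (14) is a scaling collapse in which $K$ and $p$ enter only through $v_b$ and $\sigma_b$. It shows that the light cone leaves the facet along the parabola $K-v_2\simeq(v_1-v_b)^2/4\sigma_b^2$. Near the cone, $J(\rho)\simeq\frac43(\rho-2)^{3/2}$. For large $\rho$, $\epsilon J(\rho)\simeq(v_1-v_b)^2/2\sigma_b^2$, which is the quadratic law of Ref. [3]. The collapse holds arbitrarily close to the one-dimensional threshold, where a boundary walk with independent steps is no longer accurate.

At fixed range the plateau in Eq. (13) is $qP_\infty^2$ rather than $q$. The perturbation must survive, and the observed site must also be reachable from the distant past.

The order of limits matters. We obtain $\beta=3/2$ after taking $K\to\infty$ or $\epsilon\to0$. We have not proved it for an approach to the cone with both $K$ and the direction fixed. There, Eq. (9) gives the $3/2$ law only up to an additive error that is exponentially small in $K$.

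## VII. CONCLUSION AND OUTLOOK

We have shown that the boundary random walk of the KCA is the one-dimensional case of a last-passage description, with controlled errors in any dimension. In two dimensions this gives the light cone, the VDLE and the front at large range. Coupling the boundary walks of neighboring rows gives a Tracy–Widom front and an exact scaling function for the VDLE at fixed range.

The main remaining problem is the exponent at fixed range in a fixed direction. Section V uses little beyond path crossing and exponential bounds on extinction, so it may extend to random circuits with faceted light cones [5]. For $d\ge3$, Theorem 1 reduces the large-range front to last-passage percolation in $d$ dimensions.
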